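# A Kuperberg theorem for concordance, and a non-abelian extension of the 2-colour writhe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rushworth defined a parity for 2-colourable virtual links and proved that its writhe is a concordance invariant. We extend this theorem to all virtual links, and replace the two-valued parity by double cosets in a surface group. The main step is to show that every concordance class has a canonical supporting surface. The minimal representative of the class is unique up to concordance in that thickened surface, and it can be obtained from any diagram in the class by making some crossings virtual. It follows that minimal crossing number implies minimal genus within a concordance class, and that no virtual knot is ascent slice. We also show that every positive diagram has minimal genus in its concordance class.

## 1. Introduction

Manifolds are smooth and oriented. Links are oriented and have $n\ge1$ ordered components. Write $S=S_1\sqcup\dots\sqcup S_n$ for a disjoint union of circles.

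A *surface link* $(\Sigma,L)$ is a closed surface $\Sigma$, possibly disconnected, with an embedding $L:S\to\Sigma\times\mathbb R$ that meets every component. We write $g(\Sigma)$ for the total genus and $|\Sigma|$ for the number of components.

A *concordance* from $(\Sigma,L)$ to $(\Sigma',L')$ consists of a compact 3-manifold $W$, an identification $\partial W\cong-\Sigma\sqcup\Sigma'$, and a proper embedding
$$A=(F,h):S\times[0,1]\to W\times\mathbb R$$
that restricts to $L$ and $L'$ at the two ends. We take $A$ to be a product near the boundary. Virtual links are stable equivalence classes of surface links, and this definition gives the usual concordance of virtual links [CKS, Tu].

A virtual diagram $D$ determines a surface link $(\Sigma_D,L_D)$ on its Carter surface (see §2), and we identify the two. A *subdiagram* of $D$ is obtained by making some classical crossings virtual.

### Previous results

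Rushworth [R1] assigned a parity to each 2-colouring of a diagram. The signed counts of odd crossings form the *2-colour writhe* $J^2$. His main theorem is that $J^2$ is a concordance invariant of 2-colourable virtual links. He deduced an obstruction to being concordant to a chequerboard colourable link. He also showed that minimal crossing diagrams of chequerboard colourable links are chequerboard colourable.

The strongest related results that I know are these.

* The writhe polynomial is a concordance invariant of knots [BCG1] and of "compatible" links [Ka]. Gaussian parity projection preserves concordance of knots [BCG2].
* On a *fixed* surface there are much finer parities and indices [Ma, BR, Ni]. They do not directly give concordance invariants, because a concordance changes the surface.
* For *equivalence* of virtual links, Kuperberg [Ku] proved that the minimal representative is unique. Boden and Rushworth [BR], extending Manturov [Ma], proved that every diagram has an equivalent subdiagram of minimal genus.
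* For *concordance*, the analogue of Kuperberg's theorem was known for knots of genus zero: virtually concordant classical knots are classically concordant (Boden and Nagel [BN]). It was open whether a slice knot can always be sliced without passing through surfaces of higher genus [R2; R3, after Question 1].

### New results

Call a concordance a *product* if $W\cong\Sigma\times[0,1]$. This means that, after an orientation-preserving diffeomorphism of the surfaces, the links are concordant in $(\Sigma\times\mathbb R)\times[0,1]$.

Call a concordance a *compression* if $W$ is obtained from $\Sigma\times[0,1]$ by attaching 2-handles and 3-handles on the side $\Sigma\times\{1\}$.

**Definition.** A surface link is a *core* if every surface link concordant to it admits a compression to it.

**Theorem A.**

1. Every concordance class of virtual links contains a core, and any two of its cores are product concordant.
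2. A core simultaneously minimises $g(\Sigma)$ and maximises $|\Sigma|$ in its class. Every member of the class that does both is a core. For knots, the cores are therefore exactly the representatives of least genus.
3. Every diagram $D$ has a subdiagram that is concordant to $D$ and is a core. In particular, a diagram with the fewest crossings in its concordance class is a core.

Theorem A allows us to improve Rushworth's theorem. If the component $L_i$ passes over $L_j$ at a crossing, the crossing has a *type* in $\langle L_i\rangle\backslash\pi_1\Sigma/\langle L_j\rangle$. Let $\mathbf w(L)$ be the signed sum of the nontrivial crossing types in a diagram of a core of $L$. The precise definition is in §5.

**Theorem B.**

1. $\mathbf w$ is a concordance invariant of all virtual links.
2. $\mathbf w$ determines an abelian concordance invariant $I$, which is defined for all virtual links and can be computed from any diagram. For 2-colourable links, $I$ determines $J^2$.
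3. For every $n$ there are infinitely many chequerboard colourable $n$-component links that have the same $I$ and $J^2$ as the trivial link and are pairwise distinguished by $\mathbf w$.

Many cores can be recognised by inspection. The *index* in the next statement is the refinement of the 2-colour parity defined in §5.2.

**Theorem C.** Suppose that any two crossings of $D$ with the same over-component, the same under-component and the same index have the same sign. Then $D$ is a core. In particular, every positive diagram is a core.

The next corollary replaces Rushworth's chequerboard obstruction by a necessary and sufficient condition. It also gives a concordance version of his minimal crossing result.

**Corollary D.** Let $\mathcal P$ be one of the properties *chequerboard colourable*, *almost classical*, *classical* or *split*. A concordance class contains a link with $\mathcal P$ if and only if its core has $\mathcal P$. In that case every diagram in the class has a concordant subdiagram with $\mathcal P$, and every diagram with the fewest crossings in the class has $\mathcal P$.

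**Corollary E.** If $\Sigma$ is connected and $(\Sigma,L)$ is slice, then $L$ bounds disjoint discs in $H\times\mathbb R$ for some handlebody $H$ with $\partial H=\Sigma$. No virtual knot is ascent slice in the sense of [R2]. More generally, concordant surface links $(\Sigma,L)$ and $(\Sigma',L')$ are joined by a concordance whose level surfaces have genus at most $\max(g(\Sigma),g(\Sigma'))$.

Rushworth [R3] constructs "ascent concordant" links in a setting where the surfaces are parametrised; his first example is a pair of links related by a Dehn twist. Corollary E shows that ascent is never needed once diffeomorphisms of the surface are allowed, as they are for virtual links.

**Sources of the method.** Concordances are lifted to covering spaces in [Tu, BN, BCG2]. The fact that lifting a diagram deletes crossings is used in [BCG2, BR]. Following double curves through a concordance is a standard argument; see [Tu]. The new step is to lift to the cover defined by *one end* of the concordance, and to use minimality of the diagram at the *other end* to show that its whole surface lifts too.

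## 2. Preliminaries

### Diagrams

A generic surface link projects to an immersion $f:S\to\Sigma$ with crossing information. It therefore has a Gauss diagram, or equivalently a virtual diagram $D$. The *Carter surface* $\Sigma_D$ is obtained from a regular neighbourhood of $f(S)$ by capping its boundary circles with discs. It depends only on $D$. We use two facts.

**(D1)** Each component of $\Sigma_D$ meets $f(S)$ in a connected graph, whose fundamental group surjects onto that of the component.

**(D2)** Every surface link with diagram $D$ is concordant to $(\Sigma_D,L_D)$.

For (D2), attach 2-handles to $\Sigma\times[0,1]$ along the boundary of the regular neighbourhood. Then fill the new boundary components that miss the link with handlebodies.

### Compression bodies

A *compression body* $C$ is obtained from $\Sigma\times[0,1]$ by attaching 2- and 3-handles on the side $\Sigma\times\{1\}$. Put $\partial_+C=\Sigma\times\{0\}$ and $\partial_-C=\partial C\setminus\partial_+C$. We allow spheres in $\partial_-C$.

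Suppose that $C$ is connected and that $\partial_-C$ has $r\ge1$ components. Turn the handles upside down and cancel the 0-handles. Then $C$ is $\partial_-C\times[0,1]$ with $k\ge r-1$ one-handles attached, and
$$g(\partial_+C)=g(\partial_-C)+k-(r-1).$$

In a compression from $(\Sigma,L)$ to $(\Sigma',L')$, every component of $W$ contains the projection of an annulus, so it meets $\Sigma'$. Hence
$$g(\Sigma')\le g(\Sigma)\quad\text{and}\quad|\Sigma'|\ge|\Sigma|,\quad\text{with equality in both only if $W$ is a product.}\tag{2.1}$$

### Results quoted from 3-manifold topology

Besides the prime decomposition and the loop theorem, we use two results.

**(T) Tameness.** Let $P$ be a compact irreducible 3-manifold. A connected cover of $\operatorname{int}P$ with finitely generated fundamental group is the interior of a compact 3-manifold.

This is Simon's conjecture. Long and Reid deduced it from Simon's work, the tameness theorem of Agol and Calegari–Gabai, and geometrisation. See [Ca, §9].

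**(H) Products.** Let $N$ be a compact connected 3-manifold, and let $G$ be a component of $\partial N$ such that $\pi_1G\to\pi_1N$ is an isomorphism. If $G$ is a sphere, then $N$ is a ball bounded by $G$ with finitely many open balls removed. Otherwise $N$ is $G\times[0,1]$ with finitely many open balls removed.

This is [He, Theorem 10.2] combined with the Poincaré conjecture, proved by Perelman.

## 3. Covers of 3-manifolds

**Lemma 3.1.** Let $U$ be the interior of a connected cover of a compact connected 3-manifold $W$, with $\pi_1U$ finitely generated. Every compact set $Y\subset U$ lies in the interior of a compact connected submanifold $N\subset U$ such that $\pi_1N\to\pi_1U$ is injective.

*Proof.* Choose finitely many disjoint spheres in $\operatorname{int}W$ such that cutting along them, and capping all boundary spheres with balls, gives irreducible manifolds. Their preimages form a locally finite family of spheres, which cuts $U$ into pieces $U_v$. By van Kampen's theorem, $\pi_1U$ is the free product of the groups $\pi_1U_v$ and a free group. So each $\pi_1U_v$ is finitely generated.

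Each $U_v$ is obtained from a cover $V_v$ of the interior of a compact irreducible manifold by deleting a locally finite family of disjoint balls. The deleted balls are open for the cutting spheres and closed for spheres of $\partial W$. By (T), every compact subset of $V_v$ lies in the interior of a compact connected submanifold whose inclusion is an isomorphism on $\pi_1$.

Enlarge $Y$ so that it is connected and contains every sphere of the family that it meets. Call these finitely many spheres, and the corresponding balls in the $V_v$, *marked*.

Only finitely many pieces $U_v$ meet $Y$. For each of them, choose a submanifold $N'_v\subset V_v$ as above whose interior contains the marked balls of $V_v$ and the part of $Y$ in $U_v$. It meets only finitely many unmarked balls. These miss $Y$, so an isotopy supported near them moves $\partial N'_v$ off them.

Delete from $N'_v$ the interiors of the marked balls, and small open ball neighbourhoods of the unmarked balls that it contains. The result $N_v\subset U_v$ is compact and connected, and $\pi_1N_v\to\pi_1U_v$ is an isomorphism.

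Glue the $N_v$ along the marked spheres. We obtain a compact connected submanifold $N$ with $Y$ in its interior. By van Kampen's theorem, $\pi_1N$ maps isomorphically onto a free factor of $\pi_1U$. ∎

The next lemma is standard. We include a proof because we allow boundary spheres.

**Lemma 3.2.** Let $N$ be a compact connected 3-manifold, and let $\Sigma$ be a component of $\partial N$ with $\pi_1\Sigma\to\pi_1N$ onto. Then $N$ is a compression body with $\partial_+N=\Sigma$.

*Proof.* Start with a collar $C$ of $\Sigma$. Whenever an essential simple closed curve in $\partial_-C$ bounds a disc in $N'=\overline{N\setminus C}$, add a neighbourhood of that disc to $C$. Each step decreases the sum of $2g-1$ over the components of $\partial_-C$ of positive genus $g$, so the process stops.

By the loop theorem, each component of $\partial_-C$ is now $\pi_1$-injective in $N'$. It is also $\pi_1$-injective in $C$, by the one-handle description of $C$. So $\pi_1N$ is the fundamental group of a graph of groups whose vertices are $C$ and the components $N_i$ of $N'$.

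The vertex group $\pi_1C$ is the whole group. Hence the graph is a tree, so each $N_i$ meets $\partial_-C$ in a single component $G_i$. By the normal form for amalgamated products, $\pi_1G_i\to\pi_1N_i$ is an isomorphism.

By (H), each $N_i$ is a compression body with $\partial_+N_i=G_i$. Indeed, removing an open ball amounts to attaching a 2-handle along a trivial curve. So $N$ is a compression body. ∎

**Proposition 3.3.** Let $M$ be a connected cover of a compact connected 3-manifold. Let $\Sigma$ be a closed component of $\partial M$ with $\pi_1\Sigma\to\pi_1M$ onto, and let $\Sigma'$ be a finite union of other closed components of $\partial M$. Put $B=\Sigma\cup\Sigma'$, and let $X\subset\operatorname{int}M\cup B$ be compact. Then a neighbourhood of $X\cup B$ embeds in a compression body $C$ in such a way that $\Sigma=\partial_+C$ and $\Sigma'=\partial_-C$.

*Proof.* Attach an external open collar $B\times[0,1)$ to $\operatorname{int}M\cup B$. The result $U$ is diffeomorphic to $\operatorname{int}M$. Its fundamental group is a quotient of $\pi_1\Sigma$, so it is finitely generated. Lemma 3.1 gives a compact connected $\pi_1$-injective submanifold $N^+\subset U$ with $X\cup B$ in its interior.

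Put $N=N^+\cap(\operatorname{int}M\cup B)$. Collapsing the collar retracts $N^+$ onto $N$. Hence $N$ is connected and $\pi_1N\to\pi_1M$ is injective. The surjection $\pi_1\Sigma\to\pi_1M$ factors through this injection, so $\pi_1\Sigma\to\pi_1N$ is onto.

Fill the components of $\partial N\setminus B$ with handlebodies. This preserves surjectivity, and Lemma 3.2 applies to the result. ∎

## 4. Existence and uniqueness of cores

Call a diagram *reduced* if no proper subdiagram is concordant to it.

**Proposition 4.1.** Every reduced diagram is a core.

*Proof.* Let $D$ be reduced. Put $(\Sigma',L')=(\Sigma_D,L_D)$, with immersion $f:S\to\Sigma'$. Let $(W,A)$ be a concordance from an arbitrary surface link $(\Sigma,L)$ to $(\Sigma',L')$. We construct a compression with the same ends.

*Step 1: lift the concordance.* For each component $\Sigma_j$ of $\Sigma$, consider the component of $W$ that contains it. Let $M_j$ be its connected cover associated with the image of $\pi_1\Sigma_j$. Then $\Sigma_j$ lifts diffeomorphically to a boundary component of $M_j$, still denoted $\Sigma_j$, and $\pi_1\Sigma_j\to\pi_1M_j$ is onto. Put $M=\bigsqcup_jM_j$, with projection $p:M\to W$.

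Since $S\times[0,1]$ deformation retracts to $S\times\{0\}$, the map $A$ has a lift
$$\tilde A=(\tilde F,h):S\times[0,1]\to M\times\mathbb R$$
that starts at $L\subset\Sigma\times\mathbb R$. It is an embedding, because it projects to the embedding $A$. Let $X$ be the image of $\tilde F$.

The map $\tilde f=\tilde F(\cdot,1):S\to p^{-1}(\Sigma')$ satisfies $p\tilde f=f$. Every double point of $\tilde f$ is therefore a double point of $f$, with the same over-strand and the same sign. So the far end of $\tilde A$ has as its diagram a subdiagram $\tilde D$ of $D$.

*Step 2: no crossing is lost.* Choose a compact 3-dimensional submanifold $Q\subset M$ that is a neighbourhood of $X\cup\Sigma$, and round its corners. Fill the components of $\partial Q\setminus\Sigma$ that miss $\tilde f(S)$ with handlebodies. Together with $\tilde A$, this gives a concordance from $(\Sigma,L)$ to a surface link with diagram $\tilde D$.

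By (D2), $\tilde D$ is concordant to $(\Sigma,L)$, and hence to $D$. Since $D$ is reduced, $\tilde D=D$.

*Step 3: the whole surface $\Sigma'$ lifts.* By Step 2, $\tilde f(x)=\tilde f(y)$ whenever $f(x)=f(y)$. So $\tilde f$ defines a continuous section $s$ of $p$ over the graph $f(S)$.

Let $G$ be a component of $\Sigma'$. By (D1), the graph $G\cap f(S)$ is connected, so $s$ maps it into a single component $\tilde G$ of $p^{-1}(G)$. By (D1) again, $\pi_1\tilde G\to\pi_1G$ is onto. So the covering $\tilde G\to G$ is a diffeomorphism.

Thus $\Sigma'$ is identified with a finite union of closed components of $\partial M$, disjoint from $\Sigma$, and $\tilde A$ ends at $L'\subset\Sigma'\times\mathbb R$.

*Step 4: pass to a compression body.* Apply Proposition 3.3 to each $M_j$, with the surfaces $\Sigma_j$ and $\Sigma'\cap M_j$ and the compact set $X\cap M_j$. The union $C$ of the resulting compression bodies has $\partial_+C=\Sigma$ and $\partial_-C=\Sigma'$, and it contains a neighbourhood of $X$. So $(C,\tilde A)$ is the required compression. ∎

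**Proof of Theorem A.** Given a diagram $D$, choose among its subdiagrams concordant to $D$ one with the fewest crossings. This subdiagram is reduced, so it is a core. This proves (3), and the existence statement in (1).

Two concordant cores compress to each other. By (2.1), they have the same $g$ and the same number of components, and the compressions are products. This proves uniqueness.

Every member of the class compresses to a core, so (2.1) shows that cores minimise $g(\Sigma)$ and maximise $|\Sigma|$. If another member does both, its compression to a core is a product. Reversing this product and composing with it shows that this member is also a core. ∎

**Proof of Corollary D.** For a surface link, the four properties mean respectively
$$[L]=0\in H_1(\Sigma;\mathbb Z/2),\qquad[L]=0\in H_1(\Sigma;\mathbb Z),\qquad g(\Sigma)=0,\qquad|\Sigma|>1.$$
A virtual link has the property if some representative does.

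Each property passes from $(\Sigma,L)$ to $(\Sigma_0,L_0)$ along a compression $C$. For the last two, this is (2.1). For the first two, $L$ and $L_0$ are homologous in $C$. Moreover $H_1(\Sigma_0)\to H_1(C)$ is injective with either choice of coefficients, because $C$ is $\Sigma_0\times[0,1]$ with one-handles attached. Now apply Theorem A. ∎

**Proof of Corollary E.** The diagram with no crossings is reduced, and its Carter surface consists of $n$ spheres. By Proposition 4.1, every slice link compresses to it. Fill the spheres with balls and cap the $n$ unknots with discs. If $\Sigma$ is connected, the filled compression body is a handlebody.

Attaching 2- and 3-handles never increases the genus of a level surface. So the compression slices the link without ascent.

For the last statement, compress $(\Sigma,L)$ to a core, and then run backwards along a compression of $(\Sigma',L')$ to the same core. ∎

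## 5. The writhes

### 5.1 Crossing types

For a map of manifolds $u:X\to M$, let $P(u)$ be the space of triples $(x,y,\gamma)$, where $x,y\in X$ and $\gamma$ is a path from $u(x)$ to $u(y)$. This space is locally path connected. Its components form the set $T(u)$ of *types*. The types of the triples $(x,x,\mathrm{const})$ are called *trivial*. Let $\Lambda(u)$ be the free abelian group on $T(u)$, modulo the trivial types.

Let $D$ be a diagram on $\Sigma$ with immersion $f$. After choosing base paths, the types with $x\in S_i$ and $y\in S_j$ are the double cosets $\langle L_i\rangle\backslash\pi_1\Sigma/\langle L_j\rangle$. There are no such types if $L_i$ and $L_j$ lie over different components of $\Sigma$.

A crossing $c$ with upper point $x$ and lower point $y$ has the type $\tau(c)$ of $(x,y,\mathrm{const})$. Put
$$w(D)=\sum_c\operatorname{sign}(c)\,\tau(c)\in\Lambda(f).$$
Crossing data of this kind on a fixed surface are well known; see [Ni].

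A homotopy $H$ from $f_0$ to $f_1$ gives bijections $T(f_0)\to T(H)\leftarrow T(f_1)$ that preserve trivial types.

**Definition.** $\mathbf w(L)$ is the triple $(\Sigma_0,f_0,w(D_0))$, where $D_0$ is a diagram of a core $(\Sigma_0,L_0)$ concordant to $L$. The triple is taken up to orientation-preserving diffeomorphisms of $\Sigma_0$ and homotopies of $f_0$.

For example, the sum of the coefficients of $w(D_0)$ depends only on $\mathbf w(L)$.

**Lemma 5.1.** Let $(W,A)$, with $A=(F,h)$, be a concordance between surface links with diagrams $D$ and $D'$. Then $w(D)$ and $w(D')$ have the same image in $\Lambda(F)$.

*Proof.* Put $R=S\times[0,1]$. Perturb $A$ relative to a collar of the boundary so that, off the diagonal of $R\times R$, the map $F\times F$ is transverse to the diagonal of $W\times W$. Fix a nontrivial type $\tau\in T(F)$, and put
$$Z_\tau=\{(x,y)\in R\times R:\ F(x)=F(y),\ h(x)>h(y),\ (x,y,\mathrm{const})\in\tau\}.$$

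The type is locally constant on the compact set $\{F(x)=F(y)\}$. So the pairs of type $\tau$ form a compact set, and this set misses the diagonal because $\tau$ is nontrivial. On it $h(x)\ne h(y)$, because $A$ is injective. Hence $Z_\tau$ is a compact 1-manifold. It is oriented as a transverse preimage.

Its boundary consists of the crossings of $D$ and $D'$ whose types map to $\tau$. Near such a crossing, $Z_\tau$ runs in the collar direction, and its orientation is determined by the sign of the crossing. Up to one overall convention, positive crossings of $D$ and negative crossings of $D'$ are initial points, and the others are terminal points.

There are equally many initial and terminal points. So the signed counts of crossings of type $\tau$ in $D$ and $D'$ agree. ∎

**Proof of Theorem B(1).** By Theorem A, any two cores in a class are joined by a concordance with $W=\Sigma_0\times[0,1]$, after a diffeomorphism. Projecting $F$ to $\Sigma_0$ gives a homotopy between the two immersions, and the maps $T(f_0)\to T(F)\leftarrow T(f_1)$ are bijections. By Lemma 5.1, they identify the two sums. ∎

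### 5.2 The abelian quotient and the 2-colour parity

The following construction is a multivariable variant of the labellings in [CG, Ka, Pe]. It needs no compatibility assumption.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. Walk along the $i$th component of $D$. Add $e_k$ whenever you cross the $k$th component from its right side to its left, and subtract $e_k$ whenever you cross it the other way. Virtual crossings are ignored. Let $v_i\in\mathbb Z^n$ be the total change around the component.

A choice of one initial label on each component gives a *labelling* $\lambda$ of the edges. On the $i$th component it takes values in $\mathbb Z^n/\langle v_i\rangle$.

Suppose that component $i$ passes over component $j$ at $c$. Exactly one of the four corners at $c$ lies to the right of both strands. It is bounded by an edge $a$ of the upper strand and an edge $b$ of the lower strand. Define
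$$\operatorname{ind}(c)=\lambda(a)-\lambda(b)\in G_{ij}:=\mathbb Z^n/\langle v_i,v_j\rangle,$$
$$I_{ij}(D)=\sum_{c:\ i\text{ over }j}\operatorname{sign}(c)\,[\operatorname{ind}(c)]\in\mathbb Z[G_{ij}].$$
When $i=j$, crossings of index $0$ are omitted.

Changing the initial labels by $t_1,\dots,t_n\in\mathbb Z^n$ translates $I_{ij}$ by $t_i-t_j$. Let $I(D)$ consist of the vectors $v_i$ and the family $(I_{ij})$, up to these simultaneous translations.

**Lemma 5.2.** In the situation of Lemma 5.1, the vectors $v_i$ of $D$ and $D'$ agree. For each labelling of $D$ there are a labelling of $D'$ and a function $\operatorname{ind}$ on $T(F)$ with the following properties.

* It takes values in $G_{ij}$ on types with $x$ in the $i$th annulus and $y$ in the $j$th.
* It vanishes on trivial types.
* On the type of any crossing of $D$ or $D'$, it equals the index of that crossing.

*Proof.* Build a principal $\mathbb Z^n$-bundle $E\to\Sigma$ from $(\Sigma\setminus f(S))\times\mathbb Z^n$, gluing by the shift $e_k$ across the $k$th component from right to left. The shifts cancel around each crossing. The monodromy of $E$ along a loop records its intersection numbers with the $n$ components. Along the $i$th component it is $v_i$.

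A labelling is the same as a choice of sections $\sigma_i$ of $f^*(E/\langle v_i\rangle)$ over the circles $S_i$. The label of an edge is the coordinate of the section just to the right of that edge. The index of a crossing is the difference between the two sections over the crossing point. Define $E'\to\Sigma'$ in the same way.

Intersection with the $n$ projected annuli defines a class in $H^1(W;\mathbb Z^n)$. With a suitable overall sign, it restricts to the monodromies of $E$ and $E'$. So these bundles extend to a principal bundle $E_W\to W$. Corresponding components of $D$ and $D'$ are homotopic in $W$, so the vectors $v_i$ agree.

Each $\sigma_i$ extends uniquely to a section of $F^*(E_W/\langle v_i\rangle)$ over $S_i\times[0,1]$. The restrictions to $S\times\{1\}$ give a labelling of $D'$.

Given $(x,y,\gamma)$, transport $\sigma_i(x)$ along $\gamma$ and take its difference with $\sigma_j(y)$ in $E_W/\langle v_i,v_j\rangle$. This element of $G_{ij}$ is locally constant on $P(F)$ and has the three stated properties. ∎

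**Proof of Theorem B(2).** Applying the function $\operatorname{ind}$ to the equality in Lemma 5.1 gives $I(D)=I(D')$. So $I$ is a concordance invariant, and it can be computed on a core. The proof of Lemma 5.2 also shows that the function $\operatorname{ind}$ on $T(f_0)$ is preserved by diffeomorphisms and homotopies, up to the choice of labelling. Hence $\mathbf w$ determines $I$.

We now recall the definitions of [R1]. A 2-colouring colours the edges by $\mathbb Z/2$ so that the colour changes along each strand at every crossing. A crossing is even exactly when its two incoming edges have different colours. The invariant $J^2$ lists the signed counts of odd crossings over all 2-colourings, taken modulo the global exchange of colours.

Let $\varepsilon:\mathbb Z^n\to\mathbb Z/2$ be the sum of the coordinates. The diagram is 2-colourable exactly when $\varepsilon(v_i)=0$ for all $i$. In that case $\varepsilon$ is defined on every $G_{ij}$, and the 2-colourings are precisely the colourings $\varepsilon\circ\lambda$.

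Of the edges $a$ and $b$ that define $\operatorname{ind}(c)$, one is incoming and the other is outgoing. They have the same colour exactly when the two incoming edges have different colours. So the 2-colour parity of $c$ is $\varepsilon(\operatorname{ind}(c))$.

The corresponding entry of $J^2$ is therefore the sum, over all $i$ and $j$, of the coefficients of $I_{ij}$ on the elements with $\varepsilon=1$. Varying the translations gives all entries. ∎

## 6. Recognising cores

**Proof of Theorem C.** The hypothesis does not depend on the labelling. Put $\Sigma=\Sigma_D$, with immersion $f$. Let $(C,A)$, with $A=(F,h)$, be a compression from $D$ to a core $(\Sigma_0,L_0)$ with diagram $D_0$ and immersion $f_0$. It suffices to show that $C$ is a product.

*Claim: the image in $T(F)$ of the type of any crossing of $D$ lies in the image of $T(f_0)$.*

This is clear if the image $\tau$ is trivial. Suppose that it is not. By Lemma 5.2, all crossings of $D$ whose types map to $\tau$ have the same over-component, under-component and index. By hypothesis they have the same sign, so their signed count is nonzero. By Lemma 5.1, the type of some crossing of $D_0$ maps to $\tau$. This proves the claim.

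We now treat the components of $C$ separately, so assume that $C$ and $\Sigma$ are connected. Let $q:\tilde C\to C$ be the universal cover.

Given $a\in S\times[0,1]$ and $z\in q^{-1}(F(a))$, choose a path from $a$ to $S\times\{1\}$, and lift its image under $F$ starting at $z$. Let $\beta(a,z)$ be the component of $q^{-1}(\Sigma_0)$ in which the lift ends. Any two such paths in an annulus are homotopic through such paths, so $\beta$ is well defined. It is locally constant, and it is equivariant under deck transformations.

For $(x,y,\gamma)\in P(F)$, lift $\gamma$ to a path from $z$ to $z'$. Whether $\beta(x,z)=\beta(y,z')$ depends only on the type of the triple. The equality holds for types in the image of $T(f_0)$, because these have representatives with $x,y\in S\times\{1\}$ and $\gamma\subset\Sigma_0$. By the claim, it holds at every crossing of $D$.

Thus $\beta$ defines a locally constant, equivariant function on the graph $q^{-1}(f(S))$. This graph is connected, because the maps
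$$\pi_1(f(S))\to\pi_1\Sigma\to\pi_1C$$
are onto. So the function is constant, and its value is a component of $q^{-1}(\Sigma_0)$ invariant under all deck transformations.

Every component of $\Sigma_0$ contains the end of an annulus. It follows that $\Sigma_0$ is connected and has connected preimage in $\tilde C$. Hence $\pi_1\Sigma_0\to\pi_1C$ is onto.

But $C$ is $\Sigma_0\times[0,1]$ with $k$ one-handles attached, so $\pi_1C$ is the free product of $\pi_1\Sigma_0$ and a free group of rank $k$. Therefore $k=0$, and $C$ is a product. ∎

**Proof of Theorem B(3).** For an integer $m\ge1$, project a round circle of radius $r=m\pi$ from $\mathbb R^2$ to the torus $\mathbb R^2/\mathbb Z^2$. Lengths of lattice vectors and circumradii of lattice triangles are algebraic, whereas $r$ is transcendental. So the projection has no tangencies and no triple points. Choose over- and under-strands so that every crossing is positive, and call the resulting knot $K_m$.

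Crossings correspond to unordered pairs of points on the circle that differ by a nonzero lattice vector. Each $v\in\mathbb Z^2$ with $0<|v|<2r$ is the difference of exactly two ordered pairs. So the number of crossings is
$$N_m=\#\{v\in\mathbb Z^2:0<|v|<2m\pi\},$$
which increases strictly with $m$.

The diagram is connected and contains loops in the classes $(1,0)$ and $(0,1)$. Its complementary regions are therefore discs, and the torus is its Carter surface. By Theorem C, $K_m$ is a core.

Given a triple $(x,y,\gamma)$, lift $\gamma$ to $\mathbb R^2$ starting at $x$, and subtract $y$ from the endpoint. The resulting lattice vector depends only on the type. It is zero on trivial types and nonzero at every crossing. Hence the coefficients of $\mathbf w(K_m)$ sum to $N_m$, and the values $\mathbf w(K_m)$ are pairwise distinct.

On the other hand, $K_m$ is null-homologous. So it is chequerboard colourable, the bundle $E$ is trivial, and every crossing has index $0$. Thus $I$ and $J^2$ agree with those of the unknot.

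For $n>1$, add $n-1$ crossingless components, each on its own sphere. The same argument applies. ∎

## 7. Remarks

1. The proof of Theorem A uses the embedding $A$ only through its lifts and the neighbourhoods of its projection. So it applies unchanged to locally flat concordance.

2. The same proof applies if the height function is dropped and the annuli are arbitrary proper maps to $W$. A product concordance is then a homotopy. So each cobordism class of flat virtual knots contains exactly one flat virtual knot of least genus.

3. Theorem A places a core among the finitely many subdiagrams of any diagram, but I do not give an algorithm that selects one in general. Theorem C identifies the core for a large class of diagrams, and the invariant $I$ can always be computed without finding it.
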